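\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newcommand{\DF}{\mathcal D}
\newcommand{\PP}{\mathscr P}
\newcommand{\WW}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dist}{\mathsf d}
\newcommand{\ball}{\mathsf B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathfrak e}
\newcommand{\rr}{\mathfrak r}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm d}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The sharp modulus of continuity of Dirichlet measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
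We determine, up to universal constants, the Wasserstein distance of order one between any two Dirichlet--Ferguson measures over a complete and separable metric space. For every order $p$, and masses in a compact subset of $(0,\infty)$, the distance is shown to be comparable to the one between the quadratic terms of the two characteristic functionals. Over a closed $d$-dimensional Riemannian manifold we compute it, up to constants, for all orders and all masses. There the dependence on the mass is H\"older with exponent $\min\{1,1/p+1/d\}$, with a logarithmic correction at the threshold.
\end{abstract}

\section{Introduction and main results}

Let $(X,\dist)$ be a complete and separable metric space and $\PP(X)$ the set of its Borel probability measures. Given $\sigma\in\PP(X)$ and a \emph{mass} $\beta\in(0,\infty)$, write $\DF^\beta_\sigma$ for the \emph{Dirichlet--Ferguson measure}~\cite{Fer} with intensity $\beta\sigma$. The family is completed by its two limits: $\DF^0_\sigma$, the law of $\delta_x$ for $x\sim\sigma$, and $\DF^\infty_\sigma:=\delta_\sigma$.

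For locally compact $X$, the main theorem of Dello Schiavo~\cite[Thm.~1.1 and \S3.2]{DS} expands the characteristic functional in the cycle index polynomials $Z_n$,
\begin{equation}\label{eq:CF}
\widehat{\DF^\beta_\sigma}(f)=\sum_{n\ge0}\frac{\mathrm i^n}{\langle\beta\rangle_n}Z_n(\beta\sigma f,\dots,\beta\sigma f^n)=\sum_{n\ge0}\frac{\mathrm i^n}{n!}M_n^{\beta,\sigma}f^{\otimes n},\qquad M_n^{\beta,\sigma}:=\int\eta^{\otimes n}\diff\DF^\beta_\sigma(\eta),
\end{equation}
and deduces that the measure is a narrowly continuous function of its intensity, improving on~\cite{ST}. The expansion is exact. Formulas for unbounded $f$ are in~\cite{Yam,LR}, and a multivariate form is in~\cite{DSQ}. The continuity statement, which holds on all Polish spaces~\cite[Ch.~4]{GV}, is only qualitative. We replace it by matching upper and lower bounds.

For $p\in[1,\infty)$ let $(\PP_p(X),W_p)$ be the Wasserstein space of order $p$ over $X$, and let $\WW_p$ be the Wasserstein distance of order $p$ over $(\PP_p(X),W_p)$. For bounded $\dist$ both distances metrize narrow convergence. When the masses are equal, Nguyen~\cite[Lem.~3.1]{Ngu} proved that $\WW_p(\DF^\beta_\sigma,\DF^\beta_\tau)=W_p(\sigma,\tau)$; see also~\cite{CLa}. For different masses, the closest results known to us are those of Catalano and Lavenant~\cite{CLb}, who bound an analogous distance between gamma random measures by transporting their L\'evy intensities. When $\sigma=\tau$, their upper bound does not depend on $\sigma$, and the lower bound given by the mean measures is zero. We know of no earlier two-sided estimate for different masses.

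\paragraph{Arbitrary spaces and masses} For independent $x_i\sim\sigma$ let
\[
\ee_\sigma(n):=\E\,W_1\Big(\frac1n\sum_{i=1}^n\delta_{x_i},\sigma\Big).
\]
Our main result says that this classical quantity is the price of a change of mass. Expressions in $t$ are read as their limits when $t=\infty$.

\begin{thm}[see Thm.~\ref{t:OneBis}]\label{t:One}
There is a universal constant $c>0$ such that, for every $X$, all $\sigma,\tau\in\PP_1(X)$ and all $0\le s<t\le\infty$, with $n:=\max\{1,\lceil s\rceil\}$,
\[
c\Big(W_1(\sigma,\tau)+\frac{t-s}{1+t}\,\ee_\sigma(n)\Big)\le\WW_1(\DF^s_\sigma,\DF^t_\tau)\le W_1(\sigma,\tau)+78\,\frac{t-s}{1+t}\,\ee_\sigma(n).
\]
\end{thm}

No compactness, dimension or regularity is assumed. The continuity statement of~\cite{DS}, and the limits $\beta\to0,\infty$ computed there, are special cases (Cor.~\ref{c:Narrow}).

\paragraph{Fourier analysis} The proof of continuity in~\cite{DS} uses all the terms of~\eqref{eq:CF}. We show that, for every $p$, the quadratic term alone determines the order of the distance.

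\begin{thm}\label{t:Two}
For every $X$, all $p\in[1,\infty)$, $\sigma,\tau\in\PP_p(X)$ and $0<s\le t<\infty$,
\[
W_p(M_2^{s,\sigma},M_2^{t,\tau})\le\WW_p(\DF^s_\sigma,\DF^t_\tau)\le9p\,(2+t)(1+1/s)\,W_p(M_2^{s,\sigma},M_2^{t,\tau}).
\]
\end{thm}

\paragraph{Riemannian manifolds} For $p>1$ the dependence on the mass need not be Lipschitz. Set
\[
\rr_d(s):=\begin{cases}(1+s)^{-1/2}&d=1\\[2pt] \big(\frac{\log(2+s)}{1+s}\big)^{1/2}&d=2\\[2pt] (1+s)^{-1/d}&d\ge3\end{cases},
\qquad
\omega_{p,d}(\eps):=\begin{cases}\eps&1/p+1/d>1\\ \eps\log^{1/p}(e/\eps)&1/p+1/d=1\\ \eps^{1/p+1/d}&1/p+1/d<1\end{cases}.
\]

\begin{thm}\label{t:Three}
Let $X$ be a closed connected Riemannian manifold of dimension $d\ge1$, let $\sigma=\varrho\,\mathrm{vol}\in\PP(X)$ with $\Lambda^{-1}\le\varrho\le\Lambda$, and let $p\in[1,\infty)$. Then, for all $\tau\in\PP(X)$ and $0\le s<t\le\infty$, with $\eps:=1-s/t$,
\[
\WW_p(\DF^s_\sigma,\DF^t_\tau)\asymp W_p(\sigma,\tau)+(t\wedge1)^{1/p}\Big(\eps\,\rr_d(s)+(1+s)^{-1/d}\,\omega_{p,d}(\eps)\Big).
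\]
The constants in both directions depend only on $X$, $\Lambda$ and $p$.
\end{thm}

Thus the modulus of continuity is determined over the whole range of masses for $p=1$ on every space, and for every $p$ on manifolds. For $p>1$ on a general space we determine it only locally uniformly in the masses (cf.\ Rem.~\ref{r:Two}).

\paragraph{Methods and earlier ideas} Theorem~\ref{t:One} rests on an evolution equation in $\beta$ (Prop.~\ref{p:Evol}), which quantifies the monotonicity in convex order found by Letac and Piccioni~\cite{LP}. Theorem~\ref{t:Two} starts from the Poisson coupling of different masses due to Gnedin and Pitman~\cite{GP}, who also constructed fragmentation processes with Ewens marginals. For Theorem~\ref{t:Three} we use a coalescent with these marginals, together with the linearization by a Poisson equation that Ambrosio, Stra and Trevisan~\cite{AST} applied to random matching. The logarithm in $\rr_2$ is that of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}. The threshold in $\omega_{p,d}$ reflects the cost of making two atoms collide; related conditions on the capacity of the diagonal appear in~\cite{Pin}.

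\paragraph{Plan of the work} In \S\ref{s:Pre} we recall the properties of $\DF^\beta_\sigma$ that we need and reduce the problem to the case $\sigma=\tau$. The three theorems are proved in \S\ref{s:One}, \S\ref{s:Two} and \S\ref{s:Three}. The Appendix states the quoted inequalities and proves two elementary lemmas.

\section{Definitions and preliminaries}\label{s:Pre}

\paragraph{Notation} We write $\nu f:=\int f\diff\nu$, $[n]:=\{1,\dots,n\}$, $\langle\beta\rangle_n:=\beta(\beta+1)\cdots(\beta+n-1)$, and $\ball_u(x)$ for the open ball. Whenever $W_p$ is used on $X^n$, the underlying distance is $\dist_n(\mathbf x,\mathbf y):=(\frac1n\sum_i\dist(x_i,y_i)^p)^{1/p}$. For a signed measure $\mu$ of total mass zero, $\|\mu\|$ is the supremum of $\mu f$ over $1$-Lipschitz $f$, so that $W_1(\eta,\eta')=\|\eta-\eta'\|$. We refer to~\cite{Vil} for duality, gluing, and the convexity and lower semicontinuity of $W_p^p$. Finally,
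\[
\eta^{w,x}:=(1-w)\eta+w\delta_x,\qquad w\in[0,1].
\]

\subsection{The Dirichlet--Ferguson measure}

For $\beta\in(0,\infty)$ the following properties are standard~\cite{Fer,Set,GV}; for the third see also~\cite{DSL}.
\begin{enumerate}[i.]
\item\label{i:Stick} \emph{Stick-breaking.} Let $\zeta_1<\zeta_2<\cdots$ be a Poisson process of rate $\beta$ on $(0,\infty)$, $\zeta_0:=0$, and $w_j:=e^{-\zeta_{j-1}}-e^{-\zeta_j}$. For $x_j\sim\sigma$, independent of each other and of the $\zeta_j$, one has $\sum_jw_j\delta_{x_j}\sim\DF^\beta_\sigma$.

\item\label{i:Gamma} \emph{Gamma representation.} The gamma measure with intensity $\beta\sigma$ is $\gamma:=\sum_iu_i\delta_{x_i}$, where $\{(u_i,x_i)\}$ is Poisson with intensity $\beta u^{-1}e^{-u}\diff u\diff\sigma(x)$. Its total mass $\gamma X\sim\mathrm{Gamma}(\beta)$ is independent of $\gamma/\gamma X\sim\DF^\beta_\sigma$. Hence, if $(Y_i)_{i\le k}\sim\mathrm{Dirichlet}(\beta_1,\dots,\beta_k)$ and $\eta_i\sim\DF^{\beta_i}_{\sigma_i}$ are independent, then $\sum_iY_i\eta_i$ is Dirichlet--Ferguson with intensity $\sum_i\beta_i\sigma_i$.

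\item\label{i:Mecke} \emph{Mecke identity.} If $\eta\sim\DF^\beta_\sigma$, $x\sim\sigma$ and $V\sim\mathrm{Beta}(1,\beta)$ are independent, then $\E\int\Psi(\eta,y)\diff\eta(y)=\E\Psi(\eta^{V,x},x)$. In particular $\eta^{V,x}\sim\DF^\beta_\sigma$.

\item\label{i:Urn} \emph{P\'olya urn.} Under $M_n^{\beta,\sigma}$, given the earlier coordinates, $x_i$ is a fresh sample from $\sigma$ with probability $\beta/(\beta+i-1)$, and otherwise copies a uniformly chosen earlier coordinate. Equivalently, one draws a partition $\pi$ of $[n]$ from the \emph{Ewens distribution}
\[
P_\beta(\pi):=\frac{\beta^{\#\pi}}{\langle\beta\rangle_n}\prod_{B\in\pi}(\#B-1)!
\]
and assigns independent $\sigma$-distributed positions $x_B$ to its blocks.
\end{enumerate}

\subsection{Reductions}

\begin{lem}\label{l:Red}
Let $\sigma,\tau\in\PP_p(X)$ and $s,t\in[0,\infty]$. Then, for every $n\ge1$,
\begin{equation}\label{eq:Moments}
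W_p(\sigma,\tau)\le W_p(M_n^{s,\sigma},M_n^{t,\tau})\le\WW_p(\DF^s_\sigma,\DF^t_\tau)=\lim_{k\to\infty}W_p(M_k^{s,\sigma},M_k^{t,\tau}),
\end{equation}
with equality throughout if $s=t$. Furthermore,
\begin{equation}\label{eq:Split}
\tfrac13\big(W_p(\sigma,\tau)+\WW_p(\DF^s_\sigma,\DF^t_\sigma)\big)\le\WW_p(\DF^s_\sigma,\DF^t_\tau)\le W_p(\sigma,\tau)+\WW_p(\DF^s_\sigma,\DF^t_\sigma).
\end{equation}
\end{lem}

\begin{proof}
The first inequality holds because every coordinate of $M_n^{\beta,\sigma}$ has law $\sigma$. The second follows from $W_p(\eta^{\otimes n},\eta'^{\otimes n})\le W_p(\eta,\eta')$ and convexity. The map $\mathbf x\mapsto\frac1k\sum_i\delta_{x_i}$ is $1$-Lipschitz from $X^k$ to $\PP_p(X)$, and the image of $M_k^{\beta,\sigma}$ under it converges narrowly to $\DF^\beta_\sigma$ by the law of large numbers. Lower semicontinuity then gives the limit.

If $s=t\in(0,\infty)$, use the same weights and optimally coupled positions in property~\ref{i:Stick}. This gives $\WW_p(\DF^t_\sigma,\DF^t_\tau)\le W_p(\sigma,\tau)$, as in~\cite{Ngu}; the cases $t=0,\infty$ are immediate. The triangle inequality now gives the upper bound in~\eqref{eq:Split}, and also $\WW_p(\DF^s_\sigma,\DF^t_\sigma)\le2\WW_p(\DF^s_\sigma,\DF^t_\tau)$. With~\eqref{eq:Moments}, this is the lower bound.
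\end{proof}

From now on we omit $\sigma$ from the notation when it is fixed.

\section{Proof of Theorem~\ref{t:One} and accessory results}\label{s:One}

Fix $\sigma\in\PP_1(X)$ and set, for $\beta\ge0$ and $s>1$,
\[
\mm(\beta):=\int\|\eta-\sigma\|\diff\DF^\beta(\eta)=\WW_1(\DF^\beta,\DF^\infty),\qquad r_s(x):=\sup\{u\ge0:\sigma\ball_u(x)\le1/s\}.
\]
Note that $\mm(0)=\sigma^{\otimes2}\dist=\ee(1)$, and that $\E\|\eta-\eta'\|\le\mm(0)$ for independent random probabilities $\eta,\eta'$ with mean $\sigma$. The function $r_s$ is finite and $1$-Lipschitz, and $\sigma\ball_u(x)\le1/s$ if and only if $u\le r_s(x)$.

The lower bound is proved by a dichotomy. If $\sigma r_s$ is at least a fixed fraction of $\mm(s)$, we detect a change of mass through the coincidences in a sample (Lem.~\ref{l:Coarse}). Otherwise we detect it through $\mm$ itself (Lem.~\ref{l:Fine}).

\subsection{Finite-dimensional statements}

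\begin{lem}\label{l:Coarse}
Let $64\le s<t<\infty$ and $n:=\lfloor s/32\rfloor$. Then $W_1(M_n^s,M_n^t)\ge(1-s/t)\,\sigma r_s/1536$.
\end{lem}

\begin{proof}
Set $\ell:=r_s/3$. For a finitely supported signed measure $\mu$, let $N(\mu)$ be the supremum of $\mu f$ over $1$-Lipschitz $f$ with $|f|\le\ell$. For real $a$,
\begin{equation}\label{eq:Iso}
|N(\mu+a\delta_x)-N(\mu)|\le|a|\ell(x),\qquad N(\mu+a\delta_x)=N(\mu)+|a|\ell(x)\quad\text{if }|\mu|\,\ball_{r_s(x)}(x)=0.
\end{equation}
The first claim is clear. For the second we may take $a>0$, and we replace $f$ by $\max\{f,\ell(x)-\dist(x,\cdot)\}$. This function is admissible and equals $\ell(x)$ at $x$. It agrees with $f$ outside the ball, where $\ell(x)+\ell(y)\le(2r_s(x)+\dist(x,y))/3\le\dist(x,y)$.

With independent uniform signs $\xi_i$, the function $G(\mathbf x):=\frac1n\E N(\sum_i\xi_i\delta_{x_i})$ is $1$-Lipschitz on $X^n$. For $\beta\ge s$ realize $M_n^\beta$ as follows (property~\ref{i:Urn}). Join each $i\ge2$ to a uniform $J_i\in[i-1]$, cut this edge with probability $\beta/(\beta+i-1)$, and give the resulting components independent positions. Then
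\[
\partial_\beta M_n^\beta G=\sum_{i=2}^n\frac{i-1}{(\beta+i-1)^2}\,\Delta_i,\qquad\Delta_i:=\E[G\mid\text{edge $i$ cut}]-\E[G\mid\text{edge $i$ kept}].
\]

Fix $i$. Let $B$ and $C$ be the components of $J_i$ and $i$ when edge $i$ is cut, and let $a$ and $b$ be the sums of the signs over $B$ and $C$. Place all the other components first, and then add either $B$ and $C$ in turn, or $B\cup C$. Given the position $x$ of an added component, the probability that an earlier one lies in $\ball_{r_s(x)}(x)$ is at most $n/s\le1/32$. By~\eqref{eq:Iso},
\[
n\Delta_i\ge\E\big[(1-\tfrac1{16})(|a|+|b|)-|a+b|\big]\,\sigma\ell.
\]
A prescribed path of length $l$ is present with probability at most $s^{-l}$: each edge has probability at most $1/s$, edges with different larger endpoints are independent, and edges with the same larger endpoint exclude each other. Hence $\E\#B$ and $\E\#C$ are at most $\sum_l(n/s)^l\le32/31$. It follows that $\E(|a|+|b|)\le64/31$ and
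\[
\E\big[|a|+|b|-|a+b|\big]\ge\Prob(\#B=\#C=1)\ge29/31.
\]
Thus $n\Delta_i\ge\frac{25}{31}\sigma\ell\ge\sigma r_s/4$. Since $(\beta+n)^2\le2\beta^2$, we get $\partial_\beta M_n^\beta G\ge(n-1)\sigma r_s/(16\beta^2)$. Integrate over $[s,t]$ and use $n-1\ge s/96$.
\end{proof}

\subsection{Infinite-dimensional statements}

\begin{prop}[Evolution equation]\label{p:Evol}
Let $F$ be $1$-Lipschitz on $\PP_1(X)$. Then $\beta\mapsto\DF^\beta F$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. For $\beta>0$ and $\eta\sim\DF^\beta$, its right derivative is
\begin{equation}\label{eq:Evol}
\partial_\beta^+\DF^\beta F=-\frac1\beta\int_0^1g(w)\,\frac{(1-w)^\beta}{w^2}\diff w,\qquad g(w):=\E\int\big[F(\eta^{w,y})-F(\eta)\big]\diff\eta(y).
\end{equation}
Moreover $g(0)=0$ and, for $w\in[0,1)$,
\begin{equation}\label{eq:gprime}
g'(w)=\frac\beta{1-w}\,\E\int F(\eta^{w,y})\diff(\eta-\sigma)(y).
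\end{equation}
\end{prop}

\begin{proof}
Let $x\sim\sigma$ be independent of $\eta$. The function $\phi(w):=\E[F(\eta^{w,x})-F(\eta)]$ is $\mm(0)$-Lipschitz and vanishes at $0$. By property~\ref{i:Mecke} we can couple $x$ with $\eta'\sim\DF^h$, independently of $\eta$, so that $\E\|\eta'-\delta_x\|\le h\mm(0)$. This gives continuity at $\beta=0$. By property~\ref{i:Gamma},
\[
\frac{\DF^{\beta+h}F-\DF^\beta F}h=\frac{\Gamma(\beta+h)}{\Gamma(\beta)\Gamma(1+h)}\int_0^1\frac{\E[F((1-w)\eta+w\eta')-F(\eta)]}w\,w^h(1-w)^{\beta-1}\diff w.
\]
The inner quotient is bounded by $\mm(0)$, so the whole expression is bounded by $\mm(0)/\beta$. The quotient also differs from $\phi(w)/w$ by at most $h\mm(0)$. Therefore
\begin{equation}\label{eq:Dphi}
\partial_\beta^+\DF^\beta F=\int_0^1\frac{\phi(v)}v(1-v)^{\beta-1}\diff v.
\end{equation}
By property~\ref{i:Mecke} again,
\[
g(w)=\E\,\phi\big(w+(1-w)V\big)=\beta(1-w)^{-\beta}\int_w^1\phi(v)(1-v)^{\beta-1}\diff v.
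\]
Differentiation gives $g'=\beta(g-\phi)/(1-w)$, which is~\eqref{eq:gprime}. Since $g(0)=0$, we have $\int_0^1\phi(v)(1-v)^{\beta-1}\diff v=0$. Hence the right-hand side of the first formula in~\eqref{eq:Evol} is
\[
\int_0^1\frac1{w^2}\int_0^w\phi(v)(1-v)^{\beta-1}\diff v\diff w=\int_0^1\phi(v)(1-v)^{\beta-1}\Big(\frac1v-1\Big)\diff v,
\]
and this equals~\eqref{eq:Dphi}.
\end{proof}

Up to its sign, the operator in~\eqref{eq:Evol} is a generalized Fleming--Viot generator in the sense of~\cite{BLG}.

\begin{cor}\label{c:Upper}
For $0\le s<t<\infty$,
\begin{equation}\label{eq:Upper}
\WW_1(\DF^s,\DF^t)\le\int_s^t\frac{\mm(\beta)}{\max\{1+\beta,2\beta\}}\diff\beta.
\end{equation}
The function $\mm$ is non-increasing, while $(1+\beta)\mm(\beta)$ and $\sqrt\beta\,\mm(\beta)$ are non-decreasing. In particular, $\mm(0)\le2\sqrt\beta\,\mm(\beta)$ for $\beta\ge1$.
\end{cor}

\begin{proof}
The function $y\mapsto F(\eta^{w,y})$ is $w$-Lipschitz, so~\eqref{eq:gprime} gives $|g'(w)|\le\beta w\,\mm(\beta)/(1-w)$. Thus
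\begin{equation}\label{eq:gbound}
|g(w)|\le\beta w^2\kappa(w)\,\mm(\beta),\qquad\kappa(w):=\sum_{k\ge0}\frac{w^k}{k+2}\le\frac1{2(1-w)}.
\end{equation}
By~\eqref{eq:Evol}, $|\partial_\beta^+\DF^\beta F|\le\mm(\beta)\int_0^1\kappa(w)(1-w)^\beta\diff w$. The integral is at most $1/(2\beta)$. It is also at most $1/(1+\beta)$, by Chebyshev's integral inequality, because $\kappa$ is increasing with integral $1$. Duality gives~\eqref{eq:Upper}.

Now take the convex function $F=\|\cdot-\sigma\|$. Then $\DF^\beta F=\mm(\beta)$, and $g\ge0$ by Jensen's inequality. So $-\mm/\max\{1+\beta,2\beta\}\le\mm'\le0$ almost everywhere, which proves the remaining claims.
\end{proof}

\begin{lem}\label{l:Emp}
For $\beta\ge0$ and $n:=\max\{1,\lceil\beta\rceil\}$ one has $\frac12\ee(n)\le\mm(\beta)\le26\,\ee(n)$.
\end{lem}

\begin{proof}
We may assume $\beta>0$. Write $\xi_i:=\delta_{x_i}-\sigma$. By properties~\ref{i:Gamma} and~\ref{i:Mecke}, $\eta:=\sum_{i\le n}Y_i\eta_i^{V_i,x_i}$ has law $\DF^\beta$ if $Y\sim\mathrm{Dirichlet}(\beta/n,\dots,\beta/n)$, $\eta_i\sim\DF^{\beta/n}$, $V_i\sim\mathrm{Beta}(1,\beta/n)$ and $x_i\sim\sigma$ are independent. Since $\E[\eta-\sigma\mid x_1,\dots,x_n]=\sum_i\xi_i/(n+\beta)$, Jensen's inequality gives the lower bound.

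For $\beta\le1$ the upper bound follows from $\mm(\beta)\le\mm(0)=\ee(1)$. For $\beta>1$, property~\ref{i:Gamma} gives $\beta\mm(\beta)=\E\|\sum_iu_i\xi_i\|$, and we split the sum according to whether $u_i\le6$. Adding independent centered terms does not decrease an expected norm. So $k\mapsto\E\|\xi_1+\dots+\xi_k\|$ is non-decreasing and subadditive, hence at most $(n+k)\ee(n)$. Therefore
\[
\E\Big\|\sum_{u_i\le6}u_i\xi_i\Big\|\le\int_0^6\E\Big\|\sum_{v<u_i\le6}\xi_i\Big\|\diff v\le(6n+\beta)\,\ee(n)\le13\beta\,\ee(n).
\]
The points $u_i/2$ with $u_i>6$ have intensity at most $e^{-3}\beta\,v^{-1}e^{-v}\diff v$. Completing them to the jumps of a gamma measure with intensity $e^{-3}\beta\sigma$, and using Corollary~\ref{c:Upper},
\[
\E\Big\|\sum_{u_i>6}u_i\xi_i\Big\|\le2e^{-3}\beta\,\mm(e^{-3}\beta)\le2e^{-3/2}\beta\,\mm(\beta)\le\tfrac12\beta\,\mm(\beta).
\]
Add the two estimates and rearrange.
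\end{proof}

\begin{lem}\label{l:Fine}
There are universal $c_0,c_1>0$ such that, if $1<s<t<\infty$ and $\sigma r_s\le c_0\mm(s)$, then
\[
\mm(s)-\mm(t)\ge c_1(1-s/t)\,\mm(s).
\]
\end{lem}

\begin{proof}
Assume $\mm(s)>0$. Let $G_a$ denote a $\mathrm{Gamma}(a)$ variable and set
\[
q:=\frac1{400},\qquad L:=\frac2{\Prob(G_q\ge2)},\qquad c_0:=\frac1{240(L+2)}.
\]
Fix $\beta\in[s,2s]$, so that $\mm(s)\le\sqrt2\,\mm(\beta)$.

\emph{Step 1: discretization.} Let $\rho:=r_s+c_0\mm(s)$. As long as the set $U_k:=\{x:\dist(x,z_j)>4\rho(x)\text{ for all }j<k\}$ is non-empty, choose $z_k\in U_k$ with $\rho(z_k)\le2\inf_{U_k}\rho$. For $j<k$,
\[
\dist(z_j,z_k)>4\rho(z_k)\ge2\max\{\rho(z_j),\rho(z_k)\}.
\]
The balls $\ball_{\rho(z_k)}(z_k)$ are thus disjoint. Each has measure greater than $1/s$, so the construction stops. Let $T$ be a Borel nearest-point map onto $\{z_k\}_k$. Each cell $A=T^{-1}(z_k)$ contains the corresponding ball, so $\beta\sigma A\ge1$. The function $D(x):=\dist(x,Tx)$ is at most $4\rho$, so
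\begin{equation}\label{eq:Quant}
\sigma D\le8c_0\mm(s)\le12c_0\mm(\beta).
\end{equation}

\emph{Step 2: a coupling.} For $a\in[1,2]$ we have $\Prob(G_a<2/L)\le\Prob(G_1<2/L)\le2/L\le\Prob(G_{qa}\ge2)$. We can therefore couple $G_a$ and $G_{qa}$ so that $LG_a+G_{qa}\ge a$ almost surely. Adding independent pairs extends this to every $a\ge1$. Do so with $a=\beta\sigma A$, independently for the different cells. By property~\ref{i:Gamma}, applied in each cell, we obtain gamma measures $\gamma$ and $\gamma'$, with intensities $\beta\sigma$ and $q\beta\sigma$, such that $\beta\sigma A\le L\gamma A+\gamma'A$ for every cell $A$.

Let $h\ge0$ be $2$-Lipschitz. Then $\beta\sigma(h\circ T)\le(L\gamma+\gamma')(h\circ T)$ and $|h-h\circ T|\le2D$. Hence
\begin{equation}\label{eq:Dom}
\beta\,\sigma h\le L\,\gamma h+(\gamma'X)\,\sigma h+2\|\gamma'-(\gamma'X)\sigma\|+2(\beta\sigma+L\gamma+\gamma')D.
\end{equation}
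Almost surely this holds for all such $h$ at once.

\emph{Step 3: the derivative of $\mm$.} Let $F:=\|\cdot-\sigma\|$, $\eta:=\gamma/\gamma X$ and $0<w\le w_0:=1/(10L\beta)$. Choose a $1$-Lipschitz $f$ with $\sigma f=0$ and $\eta f=F(\eta)$, and set
\[
u(x):=\frac{F(\eta^{w,x})-(1-w)F(\eta)}w,\qquad h:=u-f.
\]
The function $u$ is $1$-Lipschitz and $f(x)\le u(x)\le\|\delta_x-\sigma\|$. So $h$ is non-negative and $2$-Lipschitz, and $\sigma h\le\mm(0)$. The quantities $\sigma h=\sigma u$ and $\eta h=\eta u-F(\eta)$ do not depend on the choice of $f$ and are measurable in $\eta$. By~\eqref{eq:gbound},
\[
\E\,\eta h=g(w)/w\le\beta w\,\mm(\beta)\le\mm(\beta)/(10L).
\]
Take expectations in~\eqref{eq:Dom} and divide by $\beta$. As $\gamma X$ is independent of $\eta$, and $\E|\gamma'X-q\beta|\le\sqrt{q\beta}$,
\[
(1-q)\,\E\,\sigma h\le L\,\E\,\eta h+\sqrt{q/\beta}\;\mm(0)+2q\,\mm(q\beta)+2(L+2)\,\sigma D.
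\]
By Corollary~\ref{c:Upper} and~\eqref{eq:Quant}, each of the four terms is at most $\mm(\beta)/10$. Hence $\E\,\sigma h\le\mm(\beta)/2$, and~\eqref{eq:gprime} gives
\[
g'(w)=\frac{\beta w}{1-w}\big(\mm(\beta)+\E\,\eta h-\E\,\sigma h\big)\ge\tfrac12\beta w\,\mm(\beta).
\]
So $g(w)\ge\beta w^2\mm(\beta)/4$ on $[0,w_0]$, and $g\ge0$ everywhere. By~\eqref{eq:Evol},
\[
-\partial_\beta^+\mm(\beta)\ge\frac{\mm(\beta)}4\,w_0(1-\beta w_0)\ge\frac{\mm(s)}{50\sqrt2\,L\beta}.
\]
Integrate over $[s,t\wedge2s]$, and use the monotonicity of $\mm$ and $\log((t\wedge2s)/s)\ge(1-s/t)\log2$.
\end{proof}

Together with~\eqref{eq:Split} and Lemma~\ref{l:Emp}, the next statement proves Theorem~\ref{t:One}.

\begin{thm}\label{t:OneBis}
There is a universal $c>0$ such that, for $0\le s<t\le\infty$,
\[
c\,\frac{t-s}{1+t}\,\mm(s)\le\WW_1(\DF^s,\DF^t)\le3\,\frac{t-s}{1+t}\,\mm(s).
\]
\end{thm}

\begin{proof}
For $t=\infty$ the distance equals $\mm(s)$. Let $t<\infty$ and $y:=(t-s)/(1+t)$. By~\eqref{eq:Upper} the distance is at most $-\mm(s)\log(1-y)$, and it is also at most $\mm(s)+\mm(t)\le2\mm(s)$. The upper bound follows from $\min\{-\log(1-y),2\}\le3y$.

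For the lower bound, suppose first that $s<64$. The function $\dist$ is $2$-Lipschitz on $X^2$ and $M_2^\beta\dist=\frac\beta{1+\beta}\mm(0)$. By~\eqref{eq:Moments} the distance is at least $y\,\mm(0)/(2+2s)\ge y\,\mm(s)/130$.

Now let $s\ge64$ and note that $1-s/t\ge y$. If $\sigma r_s>c_0\mm(s)$, apply Lemma~\ref{l:Coarse} and~\eqref{eq:Moments}. Otherwise apply Lemma~\ref{l:Fine} and $\WW_1(\DF^s,\DF^t)\ge\mm(s)-\mm(t)$.
\end{proof}

\begin{cor}\label{c:Narrow}
In the setting of Theorem~\ref{t:One}, every Lipschitz $f\colon X\to\mathbb R$ satisfies
\[
\big|\widehat{\DF^s_\sigma}(f)-\widehat{\DF^t_\tau}(f)\big|\le\operatorname{Lip}(f)\Big(W_1(\sigma,\tau)+78\,\frac{t-s}{1+t}\,\ee_\sigma(n)\Big).
\]
On every Polish space, $(\beta,\sigma)\mapsto\DF^\beta_\sigma$ is narrowly continuous on $[0,\infty]\times\PP(X)$.
\end{cor}

\begin{proof}
The map $\eta\mapsto e^{\mathrm i\eta f}$ is $\operatorname{Lip}(f)$-Lipschitz. For the second claim choose a bounded complete distance and use~\eqref{eq:Split}, Theorem~\ref{t:One} and $\ee_\sigma(n)\to0$.
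\end{proof}

\begin{rem}
The coefficient $2$ in~\eqref{eq:Upper} is optimal. If $\sigma$ is uniform on two points, then $\mm(\beta)$ is asymptotic to a multiple of $\beta^{-1/2}$. For $t=2s\to\infty$ the right-hand side of~\eqref{eq:Upper} is then asymptotic to the lower bound $\mm(s)-\mm(t)$.
\end{rem}

\begin{rem}
By Corollary~\ref{c:Upper} and Lemma~\ref{l:Emp}, $\sqrt k\,\ee(k)\le52\sqrt n\,\ee(n)$ for $k\le n$, on every space. Comparisons of this type arise in stochastic online metric matching, for which constant competitive ratios were recently obtained~\cite{FK,FMV}; we claim no priority for this consequence. The argument of~\cite{FK} also groups nearby points and controls large counts by the cost at a lower sampling rate.
\end{rem}

\section{Proof of Theorem~\ref{t:Two}}\label{s:Two}

Fix $\sigma\in\PP_p(X)$. For $b\in[0,1]$ let $\mu_b:=b\,\sigma^{\otimes2}+(1-b)(\mathrm{id},\mathrm{id})_\sharp\sigma$, so that $M_2^\beta=\mu_{\beta/(1+\beta)}$.

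\begin{lem}\label{l:Chain}
For $T>0$ and $0<b\le b'\le1$ one has $\WW_p(\DF^{bT},\DF^{b'T})\le(4p/b)\,W_p(\mu_b,\mu_{b'})$.
\end{lem}

\begin{proof}
For $k\ge0$ define a law $Q_k$ on $X^{\mathbb N}$ as follows. Cut the bonds $\{j,j+1\}$, $j\ge1$, independently, with probability $b'$ if $j\le k$ and $b$ if $j>k$. Give the resulting intervals independent $\sigma$-distributed positions, and let $x_j$ be the position of the interval containing $j$. Let $Q_\infty$ be the law obtained by using $b'$ throughout. Take weights $w_j$ as in property~\ref{i:Stick} with rate $T$, independent of everything else. The points $\zeta_j$ that correspond to cut bonds form a thinned Poisson process. Hence $\sum_jw_j\delta_{x_j}$ has law $\DF^{bT}$ under $Q_0$, and $\DF^{b'T}$ under $Q_\infty$.

To couple $Q_{k-1}$ with $Q_k$, use the same state for every bond other than $\{k,k+1\}$. Let $I\ni k$ and $J\ni k+1$ be the intervals obtained when this bond is cut, and use the same positions outside $I\cup J$. Given these data, the positions of $I$ and $J$ have joint law $\mu_b$ under $Q_{k-1}$ and $\mu_{b'}$ under $Q_k$. Couple them optimally, independently of the data. A site $j$ can move only if $j\in I\cup J$, which has probability at most $(1-b)^{l}$, where $l$ is the distance from $j$ to $\{k,k+1\}$. Its displacement therefore has $L^p$ norm at most $2(1-b)^{l/p}W_p(\mu_b,\mu_{b'})$.

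Glue these couplings into a sequence $\mathbf x^{(k)}\sim Q_k$. For every $j$,
\[
\sum_{k\ge1}\big\|\dist(x_j^{(k-1)},x_j^{(k)})\big\|_{L^p}\le\frac{4W_p(\mu_b,\mu_{b'})}{1-(1-b)^{1/p}}\le\frac{4p}b\,W_p(\mu_b,\mu_{b'}).
\]
Thus $\mathbf x^{(k)}$ converges coordinatewise almost surely. The limit $\mathbf x^{(\infty)}$ has law $Q_\infty$, because $Q_k$ and $Q_\infty$ agree on the first $k$ coordinates. Finally,
\[
\WW_p^p(\DF^{bT},\DF^{b'T})\le\sum_j\E w_j\;\E\,\dist(x_j^{(0)},x_j^{(\infty)})^p,
\]
and the weights sum to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Two}]
The first inequality is part of~\eqref{eq:Moments}. For the second, set
\[
a:=\frac s{1+s},\quad a':=\frac t{1+t},\quad k:=\lceil1+t\rceil,\quad U:=\frac{(1+s)(1+t)}k,\quad s_j:=s+j\,\frac{t-s}k.
\]
Then $Ua\le s$ and $U(a'-a)=s_{j+1}-s_j$. For $0\le j<k$ let $T:=U+s_j-Ua$ and $\lambda:=U/T\in(0,1]$. The numbers $b:=s_j/T$ and $b':=s_{j+1}/T$ satisfy $b=\lambda a+1-\lambda\ge a$ and $b'=\lambda a'+1-\lambda$. By convexity $W_p(\mu_b,\mu_{b'})\le W_p(\mu_a,\mu_{a'})$. Summing the bounds of Lemma~\ref{l:Chain} over $j$,
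\[
\WW_p(\DF^s_\sigma,\DF^t_\sigma)\le4p\,(2+t)(1+1/s)\,W_p(M_2^{s,\sigma},M_2^{t,\sigma}).
\]
Let $\delta:=W_p(M_2^{s,\sigma},M_2^{t,\tau})$. By Lemma~\ref{l:Red}, $W_p(M_2^{t,\sigma},M_2^{t,\tau})=W_p(\sigma,\tau)\le\delta$, so $W_p(M_2^{s,\sigma},M_2^{t,\sigma})\le2\delta$. Conclude by~\eqref{eq:Split}.
\end{proof}

\begin{rem}\label{r:Two}
The constant in Theorem~\ref{t:Two} has to depend on the masses. Unless $\sigma$ is a Dirac mass, $\WW_1(\DF^s,\DF^{2s})$ is at least of order $s^{-1/2}$ as $s\to\infty$, by Theorem~\ref{t:OneBis} and Corollary~\ref{c:Upper}, whereas $W_1(M_2^s,M_2^{2s})=O(1/s)$.
\end{rem}

\section{Proof of Theorem~\ref{t:Three} and accessory results}\label{s:Three}

In this section $X$ and $\sigma$ are as in Theorem~\ref{t:Three}, and implied constants depend only on $X$, $\Lambda$ and $p$. We abbreviate $\theta:=t\wedge1$, $R:=(1+s)^{-1/d}$, $\rr:=\rr_d(s)$ and $\omega:=\omega_{p,d}(\eps)$. Note that $\sigma\ball_u(x)\lesssim u^d$, that $R\lesssim\rr$, and that $\eps+\eps^{1/p+1/d}\lesssim\omega\lesssim1$. Summing a geometric series,
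\begin{equation}\label{eq:Omega}
(\omega/\eps)^p\asymp\sum_{k\ge0:\;2^{-kd}\ge\eps}2^{k(pd-p-d)}\asymp\int_0^1(\eps^{1/d}+u)^{p(1-d)}u^{d-1}\diff u.
\end{equation}

\subsection{Finite-dimensional statements}

\begin{lem}[An Ewens coalescent]\label{l:Coal}
Let $n\ge2$. There are continuous functions $\alpha_m(\beta)\in[0,1/(\beta n)]$, for $1\le m<n$ and $\beta>0$, with the following property. Let $\mathcal Q_\beta$ be the Markov generator on partitions of $[n]$ under which each block $C$ joins each other block $B$ at rate $\alpha_{\#C}\#B$. Then $-\partial_\beta P_\beta=P_\beta\mathcal Q_\beta$.
\end{lem}

\begin{proof}
Set $\alpha_m:=mb_m$, where $b_n:=0$ and
\[
(\beta+n-m)\,b_m=(n-m-1)\,b_{m+1}+\frac1{\beta m(m+1)},\qquad1\le m<n.
\]
By backward induction $0\le(n-m)b_m\le\frac1\beta(\frac1m-\frac1n)$, which is the required bound. The recursion also says that $\Theta:=\beta\sum_{k<m}b_k-(n-m)b_m+\frac1{\beta m}$ is independent of $m\in[n]$.

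Consider a block of $\pi$ of size $m$. Relative to $P_\beta(\pi)$, the flow into $\pi$ through mergers that create this block is
\[
\sum_{k<m}\binom mk\frac{\beta\,(k-1)!\,(m-k-1)!}{(m-1)!}\,\alpha_k\,(m-k)=\beta m\sum_{k<m}b_k.
\]
The block joins other blocks at total rate $m(n-m)b_m$. The difference is $m\Theta-1/\beta$, and summing over the blocks gives $(P_\beta\mathcal Q_\beta)(\pi)/P_\beta(\pi)=n\Theta-\#\pi/\beta$. This differs from $-\partial_\beta\log P_\beta(\pi)$ by a quantity independent of $\pi$. Both have $P_\beta$-mean zero, so they coincide.
\end{proof}

We now let the blocks move in $X$, in such a way that only nearby blocks have to merge.

\begin{prop}\label{p:Up}
If $\varrho$ is smooth, $0<s<t\le2s$ and $n\ge1+t$, then $W_p(M_n^s,M_n^t)\lesssim\theta^{1/p}(\eps\rr+R\omega)$.
\end{prop}

\begin{proof}
\emph{Step 1: two kernels.} Let $r:=R\eps^{1/d}$. Take a finite smooth partition of unity $(\chi_i)_i$ with supports of diameter at most $r$ and $\sigma\chi_i\gtrsim r^d$, and set $K(x,y):=\sum_i\chi_i(x)\chi_i(y)/\sigma\chi_i$. This kernel is symmetric, vanishes for $\dist(x,y)>r$, and satisfies $\sigma K(x,\cdot)=1$ and $0\le K\lesssim r^{-d}$. Solve $-\Delta\psi_x=(K(x,\cdot)-1)\varrho$ and define the smooth field $\vv(x,y):=\nabla\psi_x(y)/\varrho(y)\in T_yX$. For $\varphi\in C^1(X)$,
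\begin{equation}\label{eq:Field}
\int\vv(x,\cdot)\cdot\nabla\varphi\diff\sigma=\int(K(x,\cdot)-1)\varphi\diff\sigma,\quad\int\vv(x,y)\diff\sigma(x)=0,\quad|\vv(x,y)|\lesssim(r+\dist(x,y))^{1-d}.
\end{equation}
The second identity follows from the symmetry of $K$. The estimate follows from~\eqref{eq:Green}, treating $\dist(x,y)\ge2r$ and $\dist(x,y)<2r$ separately.

\emph{Step 2: the coupling.} Consider the following Markov process on states $(\pi,(x_B)_{B\in\pi})$, with the time $\beta$ decreasing from $t$ to $s$. Each block $C$ moves with velocity $\sum_{B\ne C}\alpha_{\#C}\#B\,\vv(x_B,x_C)$. At rate $\alpha_{\#C}\#B\,K(x_B,x_C)$ it jumps to $x_B$ and merges with $B$. The generator is
\[
\mathcal L_\beta\Psi=\sum_C\sum_{B\ne C}\alpha_{\#C}\#B\,\Big(\vv(x_B,x_C)\cdot\nabla_{x_C}\Psi+K(x_B,x_C)\,(\Psi^{C\to B}-\Psi)\Big),
\]
where $\Psi^{C\to B}$, the value of $\Psi$ after the jump, does not depend on $x_C$. By~\eqref{eq:Field}, the $\sigma$-integral in $x_C$ of the large bracket is $\Psi^{C\to B}-\int\Psi\diff\sigma(x_C)$. By Lemma~\ref{l:Coal}, the laws $\nu_\beta:=P_\beta(\pi)\prod_B\sigma(\diff x_B)$ therefore satisfy $-\partial_\beta\nu_\beta\Psi=\nu_\beta\mathcal L_\beta\Psi$ for $\Psi$ of class $C^1$.

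For a smooth datum at time $\beta_0$, the backward equation $\partial_\beta\Psi_\beta=\mathcal L_\beta\Psi_\beta$ has a $C^1$ solution on $[\beta_0,t]$: integrate along the flow, by induction on $\#\pi$. Along it $\nu_\beta\Psi_\beta$ is constant. So the process started from $\nu_t$ has law $\nu_\beta$ at every time $\beta\in[s,t]$, and it couples $M_n^t$ with $M_n^s$. By symmetry it remains to bound in $L^p$ the displacement of the index $1$.

\emph{Step 3: moments.} Fix $\beta\in[s,t]$. Let $C$ be the block containing $1$, and set $w_B:=\#B/n$ and $S_k:=\sum_{B\ne C}w_B^k$. For a kernel $U$ write
\[
\Sigma(U):=\sum_{B\ne C}w_B\,U(x_B,x_C),\qquad|U|_k:=\sup_y\|U(\cdot,y)\|_{L^k(\sigma)}.
\]
The index $1$ has speed at most $|\Sigma(\vv)|/\beta$ and jumps at rate at most $\Sigma(K)/\beta$. Note that $\int_s^t\diff\beta/\beta\le2\eps$.

For integer $k$, $\E S_k$ is the probability that $k$ independent uniform indices lie in a common block other than $C$. They take exactly $m$ values with probability $O_k(n^{m-k})$, and by property~\ref{i:Urn} the event then has probability at most $(m-1)!\,\beta(1+\beta)^{-m}$. Since $n\ge1+\beta$, this gives the first bound in
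\begin{equation}\label{eq:Sk}
\E S_k\lesssim_k\theta R^{d(k-1)}\quad(k\ge1),\qquad\E S_2^{k/2}\le\E S_{1+k/2}\quad(k\ge2).
\end{equation}
It extends to real $k$ by H\"older's inequality. The second bound is Jensen's inequality, as $S_1\le1$. Given $\pi$ and $x_C$, the other positions are independent with law $\sigma$. Thus~\eqref{eq:Ros1} yields
\begin{equation}\label{eq:Sigma}
\E|\Sigma(U)|^p\lesssim\theta\,\big(|U|_1^p+R^{d(p-1)}|U|_p^p\big).
\end{equation}

\emph{Step 4: jumps.} Let $N<n$ be the number of jumps of the index $1$, and $A$ the integral of its jump rate. We have $\E\Sigma(K)\lesssim\theta$ and, by~\eqref{eq:Sigma}, $\E\Sigma(K)^p\lesssim\theta\eps^{1-p}$. By Minkowski's inequality $\E A+\E A^p\lesssim\theta\eps$. Compensating the jumps gives $\E N^p\le p\,\E[(N+1)^{p-1}A]$, so $\E N^p\lesssim\E A+\E A^p$ by Young's inequality. Each jump has length at most $r$. The jumps thus contribute $\lesssim r(\theta\eps)^{1/p}\lesssim\theta^{1/p}R\omega$.

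\emph{Step 5: drift.} By Minkowski's inequality it suffices to show that $\|\Sigma(\vv)\|_{L^p}\lesssim\theta^{1/p}(\rr+R\omega/\eps)$. Write $\vv=\vv'+\vv''$, where $\vv':=\vv$ if $s\le1$, and $\vv':=\vv\,\mathbf 1_{\{\dist\le R\}}$ if $s>1$. By~\eqref{eq:Field} and~\eqref{eq:Omega},
\[
|\vv'|_1\lesssim R,\qquad R^{d(p-1)}|\vv'|_p^p\lesssim(R\omega/\eps)^p,
\]
so~\eqref{eq:Sigma} gives the required bound for $\Sigma(\vv')$.

For $s>1$ we have $\theta=1$, $|\vv''|_\infty\lesssim R^{1-d}$ and $R^d|\vv''|_2^2\lesssim\rr^2$. The $\sigma$-mean of $\vv''(\cdot,y)$ is opposite to that of $\vv'(\cdot,y)$, so its norm is $\lesssim R$. Apply~\eqref{eq:Ros2} with $k:=p\vee2$ to the centered summands, in each coordinate of $T_{x_C}X$. With~\eqref{eq:Sk},
\[
\E|\Sigma(\vv'')|^k\lesssim R^k+R^{dk/2}|\vv''|_2^k+R^{d(k-1)}|\vv''|_\infty^{k-2}|\vv''|_2^2\lesssim R^k+\rr^k+R^{k-2}\rr^2\lesssim\rr^k.\qedhere
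\]
\end{proof}

\begin{prop}\label{p:Low}
For $0\le s<t\le\infty$ and $n:=\max\{2,\lfloor s\rfloor+1\}$ one has $W_p(M_n^s,M_n^t)\gtrsim\theta^{1/p}R\omega$.
\end{prop}

\begin{proof}
Let $\rho_i(\mathbf x):=\min_{j\ne i}\dist(x_i,x_j)$. Take an optimal coupling $(\mathbf x,\mathbf y)$ of $M_n^s$ and $M_n^t$ and an independent uniform index $I$, and set $Z:=\rho_I(\mathbf x)$, $Y:=\rho_I(\mathbf y)$. By Lemma~\ref{l:Near},
\[
\E(Y-Z)_+^p\lesssim W_p^p(M_n^s,M_n^t).
\]
A union bound gives $\Prob(0<Y\le u)\lesssim n\frac t{1+t}u^d\lesssim\theta(u/R)^d$.

Let $b_u(x)$ be the $\sigma$-measure of the closed ball of radius $u$ about $x$. By property~\ref{i:Urn},
\[
M_n^\beta\{\rho_n>u\}=\int\Pi_\beta(b_u(x))\diff\sigma(x),\qquad\Pi_\beta(b):=\frac\beta{\beta+n-1}\prod_{j=0}^{n-2}\frac{\beta(1-b)+j}{\beta+j},
\]
extended by continuity to $\beta=0,\infty$. Choose $R_0\asymp R$ with $b_{R_0}\le1/(4(n-1))$ everywhere, and let $b\le1/(4(n-1))$. If $s<1$, then $n=2$ and
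\[
\Pi_t(b)-\Pi_s(b)=(1-b)\frac{t-s}{(1+s)(1+t)}\gtrsim\theta\eps.
\]
If $s\ge1$ and $\beta\ge s$, then $n-1\le\beta$, $\Pi_\beta(b)\ge3/8$, and
\[
\partial_\beta\log\Pi_\beta(b)\ge\frac{n-1}{2\beta^2}-\sum_{j=0}^{n-2}\frac{2bj}{\beta^2}\ge\frac{n-1}{4\beta^2}.
\]
Integration gives $\Pi_t(b)-\Pi_s(b)\gtrsim\theta\eps$ again. By exchangeability, $\Prob(Y>u)-\Prob(Z>u)\gtrsim\theta\eps$ for $u\in[0,R_0]$. Apply Lemma~\ref{l:Line} to $Y/R_0$ and $Z/R_0$.
\end{proof}

\subsection{Infinite-dimensional statements}

\begin{proof}[Proof of Theorem~\ref{t:Three}]
By~\eqref{eq:Split} we may take $\tau=\sigma$.

\emph{Upper bound.} The heat semigroup smooths $\varrho$ and preserves its bounds, so by Lemma~\ref{l:Red} we may assume that $\varrho$ is smooth. For $0<s<t\le2s$, let $n\to\infty$ in Proposition~\ref{p:Up}. For $0<2s<t<\infty$ we have $\eps\ge1/2$, and cutting $[s,t]$ at the points $2^js$ gives
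\[
\WW_p(\DF^s,\DF^t)\lesssim\sum_{j\ge0:\;2^js<t}(2^js\wedge1)^{1/p}\,\rr_d(2^js)\lesssim\theta^{1/p}\rr.
\]
This extends to $s=0$ and $t=\infty$: by~\eqref{eq:Moments} the distance is a supremum of continuous functions of $(s,t)\in[0,\infty]^2$, hence lower semicontinuous.

\emph{Lower bound.} Proposition~\ref{p:Low} and~\eqref{eq:Moments} give the term $\theta^{1/p}R\omega$. It dominates the other term if $s\le1$ or $d\ge3$. For $s>1$, Theorem~\ref{t:OneBis} gives $\WW_p\ge\WW_1\gtrsim\eps\,\mm(s)$, so it remains to prove $\mm(s)\gtrsim\rr$ for $d\le2$.

If $d=1$, use $\mm(s)\ge\mm(0)/(2\sqrt s)$. If $d=2$, write $\sigma=c\sigma_0+(1-c)\sigma_1$ with probability measures $\sigma_0,\sigma_1$, where $\sigma_0$ is a fixed bi-Lipschitz image of Lebesgue measure on the unit square and $c=c(X,\Lambda)\in(0,1)$. By property~\ref{i:Gamma}, a sample of $\DF^s_\sigma$ has the form $Y\eta_0+(1-Y)\eta_1$ with independent $Y,\eta_0,\eta_1$, where $\E Y=c$ and $\eta_0\sim\DF^{cs}_{\sigma_0}$. Resampling $\eta_0$, and then using Jensen's inequality, Corollary~\ref{c:Upper} and Lemma~\ref{l:Emp},
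\[
2\mm_\sigma(s)\ge c\,\E\|\eta_0-\eta_0'\|\ge c\,\mm_{\sigma_0}(cs)\ge c\,\mm_{\sigma_0}(s)\ge\tfrac c2\,\ee_{\sigma_0}(\lceil s\rceil).
\]
The last quantity is $\gtrsim\rr$ by~\eqref{eq:AKT}.
\end{proof}

\section{Appendix}

Three published results were used in \S\ref{s:Three}. The first is the pair of Rosenthal inequalities~\cite{Ros}: for independent real random variables $\xi_i$,
\begin{align}
\E\Big(\sum\xi_i\Big)^p&\le C_p\Big[\Big(\sum\E\xi_i\Big)^p+\sum\E\xi_i^p\Big]&&\text{if }\xi_i\ge0,\ p\ge1,\label{eq:Ros1}\\
\E\Big|\sum\xi_i\Big|^k&\le C_k\Big[\Big(\sum\E\xi_i^2\Big)^{k/2}+\sum\E|\xi_i|^k\Big]&&\text{if }\E\xi_i=0,\ k\ge2.\label{eq:Ros2}
\end{align}
The second is the gradient bound for the Green function~\cite[Thm.~4.13]{Aub}, which is elementary for $d=1$: every smooth $\psi$ on a closed connected Riemannian manifold satisfies
\begin{equation}\label{eq:Green}
|\nabla\psi(y)|\le C_X\int\dist(y,z)^{1-d}\,|\Delta\psi(z)|\diff\mathrm{vol}(z).
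\end{equation}
The third is the lower bound of~\cite{AKT} for Lebesgue measure $\lambda$ on the unit square:
\begin{equation}\label{eq:AKT}
\ee_\lambda(n)\ge c\sqrt{(\log n)/n},\qquad n\ge2.
\end{equation}

\begin{lem}\label{l:Near}
Let $X$ be a closed connected Riemannian manifold, $n\ge2$ and $\rho_i(\mathbf x):=\min_{j\ne i}\dist(x_i,x_j)$. Then $\frac1n\sum_i(\rho_i(\mathbf y)-\rho_i(\mathbf x))_+^p\le C_{X,p}\,\dist_n(\mathbf x,\mathbf y)^p$ for all $\mathbf x,\mathbf y\in X^n$.
\end{lem}

\begin{proof}
Choose $j(i)\ne i$ attaining $\rho_i(\mathbf x)$, in such a way that $j$ permutes each group of coinciding coordinates cyclically. Since $\rho_i(\mathbf y)-\rho_i(\mathbf x)\le\dist(x_i,y_i)+\dist(x_{j(i)},y_{j(i)})$, it suffices to bound the size of the fibers of $j$. Each fiber contains at most one index of a repeated coordinate. Let $x\ne x'$ be two unrepeated coordinates with the same nearest neighbor $z$, labelled so that $a:=\dist(x,z)\ge b:=\dist(x',z)>0$. Then $\dist(x,x')\ge a$.

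For $d=1$ the two points lie in opposite directions from $z$. For $d\ge2$, rescale so that the sectional curvature is at least $-1$, and let $\vartheta$ be the angle at $z$ between minimizing geodesics to $x$ and $x'$. Toponogov's hinge theorem~\cite{CE} gives $\cosh\dist(x,x')\le\cosh a\cosh b-\sinh a\sinh b\cos\vartheta$. Hence
\[
\cos\vartheta\le\frac{\tanh(b/2)}{\tanh a}\le\frac{1+\tanh^2(\operatorname{diam}X/2)}2<1.
\]
The number of unit vectors in $T_zX$ with such pairwise angles is bounded in terms of $X$.
\end{proof}

\begin{lem}\label{l:Line}
Let $Y,Z\ge0$ be random variables and $\theta,\eps\in(0,1]$. Assume that $\Prob(Y>u)-\Prob(Z>u)\gtrsim\theta\eps$ for $u\in[0,1]$, and that $\Prob(0<Y\le u)\lesssim\theta u^d$ for $u>0$. Then $\E(Y-Z)_+^p\gtrsim\theta\,\omega_{p,d}(\eps)^p$.
\end{lem}

\begin{proof}
For $v\in2^{\mathbb Z}$ let $L_v$ be the length of $[Z,Y)\cap[v/2,v]$, so that $\sum_vL_v^p\le(Y-Z)_+^p$. Fix $v$ with $\eps^{1/d}\le v\le1$. Then $\E L_v=\int_{v/2}^v\Prob(Z\le u<Y)\diff u\gtrsim\theta\eps v$.

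If the event $\{0<Y\le2v\}$ carries at least half of this expectation, H\"older's inequality gives
\[
\E L_v^p\gtrsim(\theta\eps v)^p(\theta v^d)^{1-p}=\theta\eps^pv^{p+d-pd}.
\]
Otherwise $\Prob(L_v>0,\,Y>2v)\gtrsim\theta\eps$. On this event $L_{2v}=v$, so $\E L_{2v}^p\gtrsim\theta\eps v^p\ge\theta\eps^pv^{p+d-pd}$. Sum over $v$ and use~\eqref{eq:Omega}.
\end{proof}

\end{document}
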